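\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Ob}{\overline\Omega}
\newcommand{\eps}{\varepsilon}

\title{\bf A criterion for long-time extinction of solutions of semilinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the bounded measurable potentials $a\ge0$ for which all solutions of the Neumann problem for $u_t-\Delta u+a(x)|u|^{q-1}u=0$ vanish in finite time, for every $q\in(0,1)$. The condition is that the sum of the squared radii stays bounded along certain chains of balls, defined by local ground states of Schr\"odinger operators. It is the same for all uniformly parabolic operators in divergence form, and it yields the Dini condition of Belaud and Shishkov without side hypotheses. For a single $q$ we show that extinction can depend on $q$ and on the diffusion matrix, and that convergence of the series of inverse ground state energies is not necessary.
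\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be a bounded $C^1$ domain containing the origin. We consider energy solutions of
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t-\operatorname{div}(A(x,t)\nabla u)+a(x)|u|^{q-1}u=0&\text{in }\Omega\times(0,\infty),\\
A\nabla u\cdot\mathbf n=0&\text{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=u_0\in L_2(\Omega).&
\end{array}\right.
\end{equation}
Here $0<q<1$, $0\le a\in L_\infty(\Omega)$, and the measurable matrix $A$ satisfies $A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$ and $|A\xi|\le\Lambda|\xi|$. The model case is $A=I$. The problem has the \emph{time compact support property} (TCS-property) if each solution is zero after some finite time. This is so when $a$ is bounded away from zero, and the question is how much $a$ may degenerate.

Kondratiev and V\'eron \cite{KV} related the question to the numbers
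\[
\mu_n=\inf\Big\{\int_\Omega(|\nabla\psi|^2+2^na\psi^2)\,dx:\ \psi\in W^{1,2}(\Omega),\ \|\psi\|_{L_2}=1\Big\}
\]
and showed that $\sum\mu_n^{-1}\ln\mu_n<\infty$ is sufficient. Belaud, Helffer and V\'eron \cite{BHV} deduced the sufficient condition $\ln(1/a)\in L_p$, $p>N/2$. The result from which we start is the following.

\begin{proposition}[Belaud and Shishkov {\cite[Th.~1.1]{BS07}}]\label{old}
Let $A=I$ and $a(x)\ge d_0\exp(-\omega(|x|)/|x|^2)$ with $d_0>0$. Suppose that $\omega$ is continuous, nondecreasing and bounded, vanishes only at $0$, and satisfies $s\omega'(s)/\omega(s)\le\mathrm{const}<2$ near $0$. If $\int_0\omega(s)s^{-1}ds<\infty$, then the TCS-property holds.
\end{proposition}

Later sufficient conditions use a nonlinear ground state \cite{BD,BS09} or the distribution function of $a$. In particular, for the Dirichlet problem \cite[Th.~1.2]{BS09} gives the condition
\begin{equation}\label{meas}
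\int_0^1|\{a\le s\}|^{2/N}\,\frac{ds}s<\infty .
\end{equation}
Doubly nonlinear equations are treated in \cite{St} and \cite{BS22}, and the latter paper also gives necessary conditions for the Dirichlet problem. To our knowledge, the potentials that produce extinction have not been characterized. Our aim is to do this with no assumption of symmetry, monotonicity or continuity.

For $x\in\Ob$ put $B(x,r)=\{y\in\Omega:|y-x|<r\}$. Since $\partial\Omega$ is locally a graph with arbitrarily small Lipschitz constant, we can fix $R_0\in(0,1]$ such that each $B=B(x,r)$ with $r\le2R_0$ is star-shaped with respect to a Euclidean ball of radius $r/8$. Then
\begin{equation}\label{poin}
|B|\ge c(N)r^N,\qquad \int_B|v-v_B|^2\,dx\le C_P\,r^2\int_B|\nabla v|^2\,dx,\qquad C_P=C_P(N),
\end{equation}
where $v_B$ is the mean of $v$ over $B$. Fix also a small number $\kappa>0$.

\begin{definition}
Let $k>0$. A ball $B=B(x,r)$ with $r\le R_0$ is \emph{$k$-transparent} if
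\[
\inf\Big\{\int_B(|\nabla\psi|^2+ka\psi^2)\,dx:\ \psi\in C^1(\Ob),\ \int_B\psi^2dx=1\Big\}<\frac\kappa{r^2}.
\]
The ball $B(x',r')$ is a \emph{neighbour} of $B(x,r)$ if $|x'-x|\le r/4$ and $r/2\le r'\le2r$. For $\delta>0$, a \emph{$\delta$-chain} is a finite sequence of balls $B_j=B(x_j,r_j)$, $j=0,\dots,J$, each a neighbour of the preceding one, such that $B_j$ is $2^{\delta j}$-transparent. Repetitions are allowed. We set
\[
\Theta(\delta)=\sup\Big\{\sum_jr_j^2:\ (B_j)\text{ is a $\delta$-chain}\Big\}.
\]
\end{definition}

The function $\Theta$ is nonincreasing and involves neither $q$ nor $A$. A chain describes a route along which a solution can survive. The solution spends a time of order $r_j^2$ in $B_j$ and loses a fixed factor there, so the effective potential $a|u|^{q-1}$ grows geometrically. Here is the main result.

\begin{theorem}\label{main}
There is $\kappa_0=\kappa_0(N,\Lambda)>0$ such that, for $0<\kappa\le\kappa_0$, the following holds with positive constants $c_*,C_*$ depending only on $N,\Lambda,\kappa$.
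\begin{itemize}
\item[(i)] If $\Theta(c_*(1-q))<\infty$, then \eqref{P} has the TCS-property.
\item[(ii)] If $\Theta(C_*(1-q))=\infty$, then no solution with $\operatorname{ess\,inf}u_0>0$ vanishes in finite time.
\end{itemize}
Consequently, \eqref{P} has the TCS-property for every $q\in(0,1)$ if and only if
\begin{equation}\label{crit}
\Theta(\delta)<\infty\quad\text{for all }\delta>0 .
\end{equation}
In particular, extinction for every $q$ is a property of $a$ that does not depend on $A$.
\end{theorem}

For radial minorants we obtain Proposition \ref{old} with the Dini condition as the only hypothesis, together with a converse.

\begin{theorem}\label{dini}
Let $\omega\ge0$ be measurable, $d_0>0$, and $a_\omega(x)=d_0\exp(-\omega(|x|)/|x|^2)$.
\begin{itemize}
\item[(i)] If $a\ge a_\omega$ and $\int_0^{\operatorname{diam}\Omega}\omega(s)s^{-1}ds<\infty$, then \eqref{crit} holds.
\item[(ii)] Let $A=I$. Suppose that, near the origin, $a\le a_\omega$ and $\omega(s)/s^2$ is nonincreasing. If $\int_0\omega(s)s^{-1}ds$ diverges at $0$, then for any $q$ no solution with $\operatorname{ess\,inf}u_0>0$ vanishes in finite time.
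\end{itemize}
\end{theorem}

The last hypothesis on $\omega$ in Proposition \ref{old} makes $\omega(s)/s^2$ decreasing near $0$, so the Dini condition is exact in that class. We have not had access to the text of \cite{BS22}, and we claim no priority for the radial statement (ii).

One might hope that, for each $q$, extinction is equivalent to the convergence of $\sum\mu_n^{-1}$, or that Theorem \ref{main} holds with $c_*=C_*$. Both are false.

\begin{theorem}\label{spec}
\begin{itemize}
\item[(i)] Each of the conditions $\sum\mu_n^{-1}<\infty$ and \eqref{meas} implies \eqref{crit}.
\item[(ii)] Let $N\ge2$, $A=I$ and $q_1\in(0,1)$. There are a potential $a>0$ and $q_2\in(q_1,1)$ such that the TCS-property holds for $q\le q_1$ and fails for $q\ge q_2$. For this potential $\sum\mu_n^{-1}=\infty$.
\item[(iii)] Let $N\ge2$ and $q\in(0,1)$. There are a potential $a>0$ and two constant positive diagonal matrices $A$ such that the TCS-property holds for one and fails for the other.
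\end{itemize}
\end{theorem}

Part (i) places the known conditions inside \eqref{crit}; the series without the logarithm already appears in the account of \cite{KV} given in \cite{BS09}. By part (iii), no condition on $a$ and $q$ alone decides extinction for all operators, so a gap between the two halves of Theorem \ref{main} is unavoidable. For the Laplacian and a single $q$, Proposition \ref{dual} gives an exact criterion, but that criterion is a dual inequality and not a geometric condition.

\begin{remark}
The proof of Theorem \ref{main}(i) uses only energy inequalities. It therefore also applies if $a$ is replaced in the equation by a larger, possibly unbounded, potential.
\end{remark}

Several tools are adapted from earlier work. Neumann ground states on small balls are familiar from criteria for discreteness of the spectrum \cite{KS}. Distances built from a local length scale go back to Agmon \cite{Ag}; see Shen \cite{Sh} for potentials with a doubling property. Lemma \ref{step} uses Moser's logarithmic estimate \cite{Mo}, and Lemma \ref{hardy} uses Wannebo's absorption argument \cite{Wa}. The splitting in Lemma \ref{nonlin} is close to one in \cite{BS09}, and the iteration of energies is a variant of the local energy method of \cite{BS07}.

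\section{Proof of the main result}

\begin{definition}
An energy solution of \eqref{P} is a function $u$ such that, for all $T>0$, $u\in L_2(0,T;W^{1,2}(\Omega))$, $u_t\in L_2(0,T;W^{1,2}(\Omega)^*)$, $u(0)=u_0$, and
\[
\int_0^T\langle u_t,\varphi\rangle\,dt+\int_0^T\!\!\int_\Omega\big(A\nabla u\cdot\nabla\varphi+a|u|^{q-1}u\varphi\big)\,dxdt=0
\quad\forall\,\varphi\in L_2(0,T;W^{1,2}(\Omega)).
\]
\end{definition}

Such a solution is continuous in $L_2(\Omega)$, its $L_2$ norm is nonincreasing, and $u\ge0$ if $u_0\ge0$. Below, $c$ and $C$ depend only on $N$ and $\Lambda$. From Lemma \ref{nonlin} on they may also depend on $\kappa$.

A $k$-transparent ball is $k'$-transparent for $k'\le k$. The test function $\psi=\mathrm{const}$ shows that
\begin{equation}\label{easy}
B=B(x,r)\ \text{is $k$-transparent whenever}\ \ kr^2\|a\|_{L_\infty(B)}<\kappa .
\end{equation}

\begin{lemma}\label{test}
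Let $C_P\kappa\le1/2$ and $C_0=2(1+C_P)$. If $B=B(x,r)$ is $k$-transparent, there is a Lipschitz function $\psi$ with $0\le\psi\le1$ and
\begin{equation}\label{psi}
\int_B\big(r^2|\nabla\psi|^2+r^2ka\psi^2+(1-\psi)^2\big)dx\le C_0\kappa|B| .
\end{equation}
Moreover,
\begin{equation}\label{dens}
|\{y\in B:\ a(y)>(kr^2)^{-1}\}|\le2C_0\kappa|B| .
\end{equation}
\end{lemma}

\begin{proof}
There is a Lipschitz $\varphi\ge0$ with $\int_B\varphi^2=|B|$ and $r^2\int_B(|\nabla\varphi|^2+ka\varphi^2)<\kappa|B|$. By \eqref{poin}, the mean of $(\varphi-\varphi_B)^2$, which equals $1-\varphi_B^2$, is at most $C_P\kappa\le1/2$. Hence $\psi=\min(\varphi/\varphi_B,1)$ satisfies \eqref{psi}. On the set in \eqref{dens} the integrand of \eqref{psi} is at least $\psi^2+(1-\psi)^2\ge1/2$.
\end{proof}

Let $u\ge0$ be a solution. We say that $B(x,r)$ is \emph{$h$-filled} at time $t$ if $u(\cdot,t)\ge h$ on at least half of $B(x,r/8)$.

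\begin{lemma}\label{step}
There are $\eps\in(0,1)$ and $\kappa_0>0$, depending only on $N$ and $\Lambda$, such that the following holds for $\kappa\le\kappa_0$. Suppose that $B=B(x,r)$ is $h$-filled at time $t$ and is $k$-transparent with $k\ge(\eps h)^{q-1}$. Then at some time $t'\in[t+r^2,t+2r^2]$ every neighbour of $B$ is $\eps h$-filled.
\end{lemma}

\begin{proof}
Put $L=\ln(1+1/\eps)$, a large number to be chosen, and assume $\kappa\le\min(L^{-2},1/(2C_P))$. Set
\[
F(w)=L-\ln(1+1/w),\qquad w=\eps+u/h,\qquad v=F(w)\in[0,L].
\]
Then $0<F'\le1/w$ and $-F''\ge(F')^2$. Also $v\ge L-1$ where $u\ge h$, and $v\le1$ where $u<\eps h$.

Let $b=|B(x,r/8)|\ge cr^N$. Choose $\theta=\theta(N)\le1/2$ so that $B'=B(x,(1-\theta)r)$ satisfies $|B\setminus B'|\le b/4$. Let $\eta$ be a Lipschitz cut-off equal to $1$ on $B'$ and $0$ outside $B$, with $|\nabla\eta|\le C/r$. Put $\phi=\eta\psi$, with $\psi$ from Lemma \ref{test}. We test the equation with $\phi^2F'(w)/h$. Since
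\[
h^{-1}u^qF'(w)\le\frac{u^q}{u+\eps h}\le(\eps h)^{q-1}\le k,
\]
Young's inequality and \eqref{psi} give
\begin{equation}\label{log}
\frac d{dt}\int\phi^2v\ \ge\ \frac1{2\Lambda}\int\phi^2|\nabla v|^2-C\int(|\nabla\phi|^2+ka\phi^2)\ \ge\ \frac1{2\Lambda}\int\phi^2|\nabla v|^2-Cr^{N-2}.
\end{equation}
We have $\psi^2\ge1-2(1-\psi)$ and $\int_B(1-\psi)\le C\sqrt\kappa\,r^N\le Cr^N/L$. As $B$ is $h$-filled, it follows that $\int\phi^2v(t)\ge Lb/2-Cr^N$. At all times $0\le\int\phi^2v\le CLr^N$. Integrating \eqref{log}, we find $t'\in[t+r^2,t+2r^2]$ with
\[
\int\phi^2v(t')\ge Lb/2-Cr^N,\qquad\int\phi^2|\nabla v(t')|^2\le CLr^{N-2}.
\]
The function $f=\psi v(t')$ therefore satisfies
\[
\int_{B'}f\ge Lb/4-Cr^N,\qquad\int_{B'}|\nabla f|^2\le C(L+L^2\kappa)r^{N-2}\le CLr^{N-2}.
\]
For large $L$ the first inequality gives $f_{B'}\ge cL+1$, whereas $f\le1$ where $u(t')<\eps h$. By \eqref{poin} and Chebyshev's inequality,
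\[
|\{y\in B':u(y,t')<\eps h\}|\le Cr^N/L .
\]
If $B(x',r')$ is a neighbour of $B$, then $B(x',r'/8)$ lies in $B'$ and has measure at least $cr^N$. It remains to fix $L=L(N,\Lambda)$ large enough.
\end{proof}

From now on $\kappa\le\kappa_0$. We also decrease $\kappa_0$ so that $2C_0\kappa_0$ is below finitely many positive constants, depending only on $N$, that occur in Section 3.

Let $R_i=2^{-i}R_0$ and $\mathcal R=\{R_i:i\ge0\}$. For $x\in\Ob$ and an integer $n\ge0$ define
\[
\rho_n(x)=\max\{r\in\mathcal R:\ B(x,s)\text{ is $2^n$-transparent for all }s\in\mathcal R,\ s\le r\}.
\]
By \eqref{easy}, $\rho_n\ge c_a2^{-n/2}$ with $c_a>0$ independent of $n$. Thus $\rho_n$ takes finitely many values, and $\rho_{n+1}\le\rho_n$. Transparency is an open condition on the centre, so $\rho_n$ is lower semicontinuous. It need not be comparable at nearby points; Lemmas \ref{hardy} and \ref{path} of the Appendix deal with this difficulty.

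\begin{lemma}\label{nonlin}
Let $\gamma=\frac1{1-q}+\frac N4$. There is $\eps_0>0$, depending on $\Omega$ and $c_a$ but not on $n$, with the following property. If $\rho_n<R_0$ on $\Ob$, $f\in W^{1,2}(\Omega)$ and $\|f\|_{L_2}\le\eps_02^{-\gamma n}$, then
\[
\int_\Omega f^2\rho_n^{-2}\,dx\le C\int_\Omega(|\nabla f|^2+a|f|^{1+q})\,dx .
\]
\end{lemma}

\begin{proof}
Write $|f|=f_1+f_2$ with $f_1=\min(|f|,2^{-n/(1-q)})$. Since $2^nf_1^2\le|f|^{1+q}$, Lemma \ref{hardy} gives the required bound for $f_1$. The set $S=\{f_2>0\}$ has measure at most $\eps_0^22^{-nN/2}$, which is below $|\Omega|/2$ for small $\eps_0$. The relative isoperimetric inequality in $\Omega$, applied to $f_2^2$, gives $\int f_2^2\le C_\Omega|S|^{2/N}\int|\nabla f_2|^2$. Hence
\[
\int f_2^2\rho_n^{-2}\le c_a^{-2}C_\Omega\,\eps_0^{4/N}\int|\nabla f|^2\le\int|\nabla f|^2
\]
when $\eps_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
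Let $C_*=\log_2(1/\eps)$, $\delta=C_*(1-q)$ and $u_0\ge h_0>0$. Fix $j_0$ with $2^{\delta j_0}\ge(\eps h_0)^{q-1}$, so that $2^{\delta(j_0+i)}\ge(\eps^{i+1}h_0)^{q-1}$ for all $i\ge0$. Take any $\delta$-chain with more than $j_0$ balls. The ball $B_{j_0}$ is $h_0$-filled at time $0$. By Lemma \ref{step} and induction, $B_{j_0+i}$ is $\eps^ih_0$-filled at a time not less than $\sum_{j_0\le j<j_0+i}r_j^2$. So $u$ is nonzero at a time not less than $\sum_jr_j^2-(j_0+1)R_0^2$. If $\Theta(\delta)=\infty$, these times are unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $m=\lceil\gamma\rceil\le(2+N/4)/(1-q)$. A constant $K=K(N,\Lambda,\kappa)\ge1$ will be fixed in Step 3, and $c_*$ is expressed through $K$ in Step 2. Put $\delta=c_*(1-q)$ and assume $\Theta=\Theta(\delta)<\infty$.

Repeating a $2^n$-transparent ball of radius $r$ for $0\le j\le n/\delta$ gives a $\delta$-chain, so $nr^2\le\delta\Theta$. Therefore $a\not\equiv0$, and we can fix $n_0\ge1$ such that
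\[
2^{-n}R_0\le\rho_n<R_0\quad\text{on }\Ob\quad\text{for all }n\ge n_0 .
\]
Set $n_i=2^in_0$ and $J_i=m(n_i-n_0)$, and let $n(j)=n_i$ for $J_i\le j<J_{i+1}$. Then $J_{i+1}-J_i=mn_i$ and $n(j)\le n_0+j/m$. Finally put $T=Km\Theta+1$ and $Q=\Ob\times[0,T]$.

\emph{Step 1. Cut-off functions.} The $n$-length of a Lipschitz path in $Q$ is $\int(|dx|/\rho_n(x)+|dt|/\rho_n(x)^2)$. Let $D_n$ be the corresponding distance; it is equivalent to the Euclidean one. Define
\[
E_0=\Ob\times\{0\},\qquad\chi_j=\min\big(1,K^{-1}D_{n(j)}(\cdot,E_j)\big),\qquad E_{j+1}=\{\chi_j<1\}\supset E_j .
\]
The function $\chi_j$ is Lipschitz, and it vanishes on $E_j$, in particular at $t=0$. Its derivatives vanish a.e.\ on $E_j$. Since $1/\rho_n$ is upper semicontinuous, a.e.\ in $Q$ we have
\begin{equation}\label{cut}
|\nabla\chi_j|\le K^{-1}\rho_{n(j)}^{-1},\qquad|\partial_t\chi_j|\le K^{-1}\rho_{n(j)}^{-2}.
\end{equation}

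\emph{Step 2. No set $E_j$ reaches the time $T$.} Let $(x,t)\in E_{J_{I+1}}$ for some $I\ge0$. By construction, $E_0$ is joined to $(x,t)$ by consecutive paths $\Gamma_0,\dots,\Gamma_I$, where $\Gamma_i$ has $n_i$-length at most $Kmn_i$. Let $y_i$ maximize $\rho_{n_i}$ on the projection of $\Gamma_i$ to $\Ob$, and put $s_i=\rho_{n_i}(y_i)$. Then
\begin{equation}\label{time}
t\le Km\sum_{i\le I}n_is_i^2 .
\end{equation}
As $\rho_{n_{i+1}}\le\rho_{n_i}$, we have $s_{i+1}\le\rho_{n_i}(y_{i+1})$, and the projected path from $y_i$ to $y_{i+1}$ satisfies $\int|dx|/\rho_{n_i}\le3Kmn_i$. By Lemma \ref{path}, we can pass from $B(y_i,s_i)$ to $B(y_{i+1},s_{i+1})$ through at most $CKmn_i$ successive neighbours, all $2^{n_i}$-transparent.

Let stage $i$ consist of $n_i$ copies of $B(y_i,s_i)$, followed by this passage if $i<I$. Concatenate the stages. The balls of stage $i$ are $2^{n_i}$-transparent and have indices at most $C_1Kmn_i$, where $C_1$ is an absolute constant. With
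\[
c_*=\big(C_1K(2+N/4)\big)^{-1}
\]
we have $\delta C_1Km\le1$, so we have built a $\delta$-chain. Thus $\sum n_is_i^2\le\Theta$, and \eqref{time} gives $t\le T-1$. Consequently $\chi_j(\cdot,T)=1$ for every $j$.

\emph{Step 3. Iteration of the energies.} Put
\[
Y_j=\iint_{Q\setminus E_j}u^2\rho_{n(j)}^{-2}\,dxdt .
\]
The numbers $T,n_0,\eps_0$ are not affected by a shift of time, and $Y_0\le T4^{n_0}R_0^{-2}\|u(0)\|_{L_2}^2$. By Lemma \ref{decay} we may therefore assume that $Y_0\le\eps_0^24^{-\gamma n_0-1}$. We claim that $Y_j\le4^{-j}Y_0$ for all $j$.

Testing with $\chi_j^2u$ and using \eqref{cut}, we get
\begin{equation}\label{cacc}
\sup_{t\le T}\int_\Omega\chi_j^2u^2\,dx+\iint_Q\chi_j^2(|\nabla u|^2+a|u|^{1+q})\,dxdt\le C_2K^{-1}Y_j .
\end{equation}
Take $K\ge C_2$ and suppose that the claim holds for $j$. Since $\gamma n(j+1)\le\gamma n_0+j+1$, the function $f=\chi_j^2u$ satisfies
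\[
\|f(t)\|_{L_2}^2\le Y_j\le\eps_0^24^{-\gamma n(j+1)}\qquad(0\le t\le T).
\]
Hence Lemma \ref{nonlin} applies to $f(t)$ with $n=n(j+1)$, for a.e.\ $t$. We have $f=u$ outside $E_{j+1}$, and
\[
|f|^{1+q}\le\chi_j^2|u|^{1+q},\qquad|\nabla f|^2\le2\chi_j^2|\nabla u|^2+8u^2|\nabla\chi_j|^2 .
\]
With \eqref{cut} and \eqref{cacc} this yields
\[
Y_{j+1}\le C\iint_Q(|\nabla f|^2+a|f|^{1+q})\,dxdt\le C_3K^{-1}Y_j,
\]
where $C_3=C_3(N,\Lambda,\kappa)$. The choice $K=\max(1,C_2,4C_3)$ proves the claim. Step 2 and \eqref{cacc} now give $\|u(T)\|_{L_2}^2\le Y_j\to0$.
\end{proof}

The equivalence with \eqref{crit} follows from (i), (ii) and the monotonicity of $\Theta$. To compare two matrices $A$, use a common value of $\Lambda$.

\section{The Dini condition and ground states of Schr\"odinger operators}

In a $\delta$-chain, call the index $j$ \emph{minor} if $r_j\le2^{-\delta j/4}$, and \emph{major} otherwise. The index $0$ is minor. The minor indices contribute at most a constant depending on $\delta$ to $\sum r_j^2$. For a major index, \eqref{dens} gives
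\begin{equation}\label{major}
a\le2^{-\delta j/2}<1\quad\text{on $B_j$, outside a set of measure at most }2C_0\kappa|B_j| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{dini}]
(i) Let $S_j$ be the set of $s\in(0,\operatorname{diam}\Omega)$ with $d_0e^{-\omega(s)/s^2}\le2^{-\delta j/2}$. If $j$ is major, then $|y|\in S_j$ on at least half of $B_j$. Every sphere meets $B_j$ in a set of area at most $Cr_j^{N-1}$, so $r_j\le C|S_j|$. Hence
\[
r_j^2\le C|S_j|^2\le2C\int_{S_j}s\,ds .
\]
A given $s$ belongs to at most $M(1+\omega(s)/s^2)$ of the sets $S_j$, where $M=M(\delta,d_0)$. The major indices therefore contribute at most $2CM\int_0^{\operatorname{diam}\Omega}(s+\omega(s)/s)\,ds$.

(ii) Let $z$ solve the heat equation in the unit ball, with zero boundary values and with the indicator of $\{|x|<1/2\}$ as initial datum. Put $\lambda=(2e)^{-1}\min_{|x|\le1/2}z(x,1)\in(0,1)$. Suppose that $\{|x|\le r\}\subset\Omega$ and
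\[
u(t)\ge h\ \text{ for }|x|<r/2,\qquad a\le(\lambda h)^{1-q}r^{-2}\ \text{ for }|x|<r .
\]
Then $w=u+\lambda h$ satisfies $w_t-\Delta w+r^{-2}w\ge0$ for $|x|<r$. By comparison, $w(x,t+r^2)\ge he^{-1}z(x/r,1)$. Hence $u(t+r^2)\ge\lambda h$ for $|x|<r/2$.

Let $u_0\ge h_0>0$ and $g(s)=\omega(s)/s^2$. Take $s_0\le1$ so small that $\{|x|\le s_0\}\subset\Omega$ and the hypotheses hold there. Choose $M>0$ with $d_0e^{-M(j+1)}\le(\lambda^{j+1}h_0)^{1-q}$ for all $j\ge0$. The function $g$ is unbounded, so the numbers
\[
r_j=\tfrac12\sup\{s<s_0:\ g(s)\ge M(j+1)\}
\]
are positive. They are nonincreasing, and $a\le(\lambda^{j+1}h_0)^{1-q}r_j^{-2}$ for $|x|<r_j$. By induction, $u\ge\lambda^jh_0$ for $|x|<r_j/2$ at the time $\sum_{i<j}r_i^2$. These times tend to infinity, because
\[
4\sum_jr_j^2=2\int_0^{s_0}s\lfloor g(s)/M\rfloor\,ds=\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}(i)]
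Take $\psi$ from Lemma \ref{test} for $B_j$, and multiply it by a cut-off that equals $1$ on $B(x_j,r_j/2)$ and vanishes outside $B_j$. The product has squared $L_2$ norm at least $cr_j^N$, so $\mu_{\lfloor\delta j\rfloor}\le Cr_j^{-2}$. Thus $\Theta(\delta)\le C(1+1/\delta)\sum\mu_n^{-1}$. Next, \eqref{major} gives $r_j^2\le C|\{a\le2^{-\delta j/2}\}|^{2/N}$ for major $j$, and the sum of these numbers is finite under \eqref{meas}.
\end{proof}

The remaining parts of Theorem \ref{spec} use a row of wells joined by thin channels. Let $N\ge2$ and $\ell>0$, and write $x=(\ell z,x')$ with $x'\in\mathbb R^{N-1}$. For $i\in\mathbb Z$ put $b_i=2^{-i}$, $I_i=[2b_i,3b_i)$ and
\[
U_i=\{3b_i\le z<4b_i,\ |x'|<b_i\}\cup\{z\in I_i,\ |x'|<b_i^3\}.
\]
Define $a_\ell=2^{-4^i}$ on $U_i$ for $i\ge i_0$, and $a_\ell=1$ elsewhere. We take $R_0$ small and $i_0$ large, so that these sets $U_i$ lie in $\Omega$ at distance more than $2R_0$ from $\partial\Omega$.

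\begin{lemma}\label{example}
For the potential $a_\ell$ one has $\Theta(1/(12\ell))=\infty$ and $\Theta(64/\ell)<\infty$.
\end{lemma}

\begin{proof}
Let $p_i=(\frac72\ell b_i,0)$ and $\theta=\min(1,\ell)/4$. Starting from a large value of $i$, we build a chain in stages. In stage $i$ we repeat $B(p_i,\theta b_i)$ exactly $\lceil\ell4^i\rceil$ times and reduce the radius to $b_i^3$. We then move the centre along the axis to $p_{i+1}$, in at most $7\ell4^i+1$ steps, and increase the radius to $\theta b_{i+1}$.

The changes of radius take $O(i)$ steps. So stage $i$ has at most $9\ell4^i$ balls, and their indices are at most $12\ell4^i$. These balls lie in $U_i\cup U_{i+1}$ and are $2^{4^i}$-transparent by \eqref{easy}. We obtain a $1/(12\ell)$-chain to which each stage contributes at least $\ell\theta^2$. This proves the first assertion.

Now let $\delta=64/\ell$, and take a $\delta$-chain with centres $x_j=(\ell z_j,x_j')$. For major $j$, the ball $B_j$ is a full Euclidean ball, and \eqref{major} has three consequences.

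(a) \emph{$r_j\le2\ell z_j$.} Otherwise a fixed fraction of $B_j$ lies in $\{z<0\}$, where $a_\ell=1$.

(b) \emph{$\delta j\le32z_j^{-2}$.} Indeed, the half of $B_j$ where $z>z_j$ meets some $U_i$ with $4^i\ge\delta j/2$, and then $z_j<4b_i$.

(c) \emph{If the segment from $z_j$ to $z_{j+1}$ meets $I_i$, then $z_j\ge b_i$ and $r_j\le4b_i^3$.} There is $\zeta\in I_i$ with $\ell|\zeta-z_j|\le r_j/4$. With (a), this gives $z_j\ge b_i$ and $r_j\le12\ell b_i$. So $\ell I_i$ contains an interval of length $r_j/12$ whose points are within $r_j/2$ of $\ell z_j$. If $r_j>4b_i^3$, then $a_\ell=1$ on the product of this interval with $\{y':|y'-x_j'|<r_j/2,\ |y'|\ge r_j/4\}$. This is a fixed fraction of $B_j$, which contradicts \eqref{major}.

By (b) and (c), at most $32\cdot4^i/\delta$ major steps meet $I_i$. Their total length in the variable $z$ is at most $32b_i/(\delta\ell)=b_i/2$. The minor steps from the index $j$ on have total length at most $M2^{-\delta j/4}$, with $M=M(\ell)$. Hence the chain cannot cross $I_i$ from the index $j$ on if $b_i>2M2^{-\delta j/4}$.

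Let $j_1$ be the first major index with $z_{j_1}>16M2^{-\delta j_1/4}$. By (a), the major indices before $j_1$ (all of them, if $j_1$ does not exist) contribute a bounded amount to $\sum r_j^2$. Let $2b_i\le z_{j_1}<4b_i$. From $j_1$ on, neither $I_{i+1}$ nor $I_{i-1}$ is crossed, so $b_i\le z_j\le6b_i$. By (a) and (b), there remain at most $32\cdot4^i/\delta$ major indices, each with $r_j\le12\ell b_i$. Their contribution is bounded independently of $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}(ii), (iii)]
By Theorem \ref{main} and Lemma \ref{example}, the problem with $A=I$ and $a=a_\ell$ has the TCS-property if $\ell(1-q)\ge64/c_*$. It does not have it if $\ell(1-q)\le1/(12C_*)$. For (ii) take $\ell=64/(c_*(1-q_1))$. The series $\sum\mu_n^{-1}$ then diverges, by part (i) and the failure of extinction at $q_2$.

For (iii) take $a=a_1$ and $A=\operatorname{diag}(\ell^{-2},1,\dots,1)$. Multiplying the first coordinate by $\ell$ transforms this into the problem for the Laplacian with the potential $a_\ell$, in another $C^1$ domain. The constants $c_*,C_*$ do not depend on the domain. It suffices to take one large and one small value of $\ell$, with a common $i_0$.
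\end{proof}

We end with an exact criterion for a single $q$. It rests on convex duality, in the spirit of Baras and Pierre \cite{BP}. Let $V$ be measurable on $\Omega\times(0,T)$ and bounded between two positive constants. Denote by $\phi_V$ the solution of the backward Neumann problem $\phi_t+\Delta\phi=V\phi$, $\phi(T)=1$. Then $0<\phi_V\le1$.

\begin{proposition}\label{dual}
Let $A=I$ and $p=1/(1-q)$. Problem \eqref{P} has the TCS-property if and only if there are $T,M>0$ such that, for all such $V$,
\begin{equation}\label{bp}
\int_\Omega\phi_V(x,0)\,dx\le M\int_0^T\!\!\int_\Omega a^pV^{1-p}\phi_V\,dxdt .
\end{equation}
\end{proposition}

\begin{proof}
With $c_q=(1-q)q^{qp}$ we have $as^q\le Vs+c_qa^pV^{1-p}$ for $s\ge0$, with equality when $V=qas^{q-1}$. Every solution $u\ge0$ satisfies
\[
\int_\Omega u(T)=\int_\Omega u_0\phi_V(0)+\int_0^T\!\!\int_\Omega(Vu-au^q)\phi_V .
\]
If the solution with $u_0=1$ vanishes at the time $T$, this gives \eqref{bp} with $M=c_q$.

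Conversely, assume \eqref{bp}; then $a\not\equiv0$. Let $u_0=c_q/M$ and $V=q(a+\sigma)(u+\sigma)^{q-1}$ with $\sigma>0$. The case of equality gives $Vu+c_qa^pV^{1-p}\le(a+\sigma)(u+\sigma)^q$. Hence
\[
\int_\Omega u(T)\le\int_0^T\!\!\int_\Omega\big((a+\sigma)(u+\sigma)^q-au^q\big)\to0\quad\text{as }\sigma\to0,
\]
and $u(T)=0$. For any other solution $\tilde u$, the function $|\tilde u|$ is a subsolution of the heat equation. By Lemma \ref{decay} and the $L_2$--$L_\infty$ smoothing of the Neumann heat semigroup, $|\tilde u|\le c_q/M$ at some time. Comparison with $\pm u$ finishes the proof.
\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{hardy}
If $\rho_n<R_0$ on $\Ob$, then
\[
\int_\Omega f^2\rho_n^{-2}\,dx\le C(N,\kappa)\int_\Omega(|\nabla f|^2+2^naf^2)\,dx\qquad\forall\,f\in W^{1,2}(\Omega).
\]
\end{lemma}

\begin{proof}
Write $e(f)=|\nabla f|^2+2^naf^2$. Let $O_i$ be the set of $z\in\Ob$ for which $B(z,R_i)$ is not $2^n$-transparent; it is empty for large $i$. For $z\in O_i$ and $1\le s\le2$, inequality \eqref{poin} on $B(z,sR_i)$ gives
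\[
\int_{B(z,sR_i)}f^2\le CR_i^2\int_{B(z,sR_i)}|\nabla f|^2+C\int_{B(z,R_i)}f^2\le CR_i^2\int_{B(z,sR_i)}e(f).
\]
Integrate against $4(2-s)^3ds$. With $\eta_{i,z}(y)=\min\big(1,(2-|y-z|/R_i)_+\big)^4$ we obtain
\begin{equation}\label{loc}
R_i^{-2}\int_\Omega\eta_{i,z}f^2\le C\int_\Omega\eta_{i,z}\,e(f).
\end{equation}
Let $Z_i$ be a maximal $R_i$-separated subset of $O_i$, and define on $\mathbb R^N$
\[
\phi_i=\sum_{z\in Z_i}\eta_{i,z},\qquad g_i=\sum_{j\le i}\phi_j,\qquad g_{-1}=0,\qquad g=\sum_j\phi_j,\qquad W=\sum_iR_i^{-2}\phi_i .
\]
Then $\phi_i\le C$, $|\nabla\phi_i|\le CR_i^{-1}\phi_i^{3/4}$, and $\phi_i\ge1$ on $O_i$. Each $x\in\Ob$ belongs to the set $O_i$ with $R_i=2\rho_n(x)$, so $W\ge(2\rho_n)^{-2}$. Splitting the next sum at $R_i=W^{-1/2}$, we also get
\begin{equation}\label{gradg}
|\nabla g|\le C\sum_iR_i^{-1}\min(1,WR_i^2)^{3/4}\le CW^{1/2}.
\end{equation}

Let $0<\beta\le1$. Since $|\nabla g_i|\le C/R_i$, the oscillation of $g_i$ on the support of $\eta_{i,z}$ is at most $C$. Also $g_i-g_{i-1}\le C$. So we may insert weights in \eqref{loc} and sum over $z\in Z_i$:
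\begin{equation}\label{weighted}
R_i^{-2}\int_\Omega\phi_ie^{\beta g_i}f^2\le C\int_\Omega\phi_ie^{\beta g_{i-1}}e(f).
\end{equation}
We now sum over $i$. On the right-hand side,
\[
\beta\sum_i\phi_ie^{\beta g_{i-1}}\le\sum_i(e^{\beta g_i}-e^{\beta g_{i-1}})\le e^{\beta g}.
\]
On the left-hand side, $\sum_iR_i^{-2}\phi_ie^{\beta g_i}\ge cWe^{\beta g}$. To see this, fix a point and let $i_*$ be the least $i\ge0$ with $g-g_i\le1$ there. For $i\ge i_*$ we have $e^{\beta g_i}\ge e^{\beta g-1}$. If $i_*>0$, then $\sum_{i\ge i_*}\phi_i>1$, and so
\[
\sum_{i\ge i_*}R_i^{-2}\phi_i\ge R_{i_*}^{-2}\ge c\sum_{i<i_*}R_i^{-2}\phi_i .
\]
Thus \eqref{weighted} yields $\int We^{\beta g}f^2\le C\beta^{-1}\int e^{\beta g}e(f)$. Replace $f$ by $fe^{-\beta g/2}$ and use \eqref{gradg}:
\[
\int_\Omega Wf^2\le\frac C\beta\int_\Omega e(f)+C\beta\int_\Omega Wf^2 .
\]
Since $W$ is bounded, the last term is absorbed when $\beta=\beta(N,\kappa)$ is small.
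\end{proof}

\begin{lemma}\label{path}
Let $n\ge1$ and $\rho_n\ge r_*:=2^{-n}R_0$ on $\Ob$. Let $x(\sigma)$, $0\le\sigma\le l$, be a path in $\Ob$ from $y$ to $y'$, parametrized by arc length, and put $f(\sigma)=\rho_n(x(\sigma))$. Let $s,s'\in\mathcal R$ satisfy $r_*\le s\le f(0)$ and $r_*\le s'\le f(l)$. Then $B(y,s)$ is joined to $B(y',s')$ by a sequence of at most $C\big(n+\int_0^ld\sigma/f\big)$ balls, all $2^n$-transparent and each a neighbour of the preceding one. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
A state is a pair $(\sigma,r)$ with $r\in\mathcal R$ and $r\le f(\sigma)$. It represents the $2^n$-transparent ball $B(x(\sigma),r)$. Start from $(0,s)$ and apply the following rule. If some $\sigma'\in[\sigma+r/8,\sigma+r/4]\cap[0,l]$ has $f(\sigma')\ge2r$, \emph{ascend} to $(\sigma',2r)$. Otherwise \emph{descend} to $(\sigma,r/2)$. Each move leads to a neighbour. Stop when the radius reaches $r_*/4$.

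We count the descents from a given radius $r$. Between two of them there is an ascent from $r/2$, so their positions $\sigma$ are at least $r/16$ apart. At most four of these positions exceed $l-r/4$. For the others, the intervals $[\sigma+r/8,\sigma+3r/16)$ are disjoint and lie in $\{f\le r\}$. So there are at most $4+16|\{f\le r\}|/r$ descents from $r$. Summing over $r\in\mathcal R$ with $r\ge r_*/2$, we find at most
\[
4(n+2)+32\int_0^l\frac{d\sigma}{f}
\]
descents in all. At any moment the number of ascents exceeds the number of descents by at most $n$. Hence the process stops within the required number of moves.

The last move is a descent from $r=r_*/2$. As $f\ge2r$ everywhere, it can occur only if $l-\sigma<r/8=r_*/16$. Then $B(y',r_*/4)$ is a neighbour of the last ball, and at most $n+2$ doublings of the radius lead to $B(y',s')$.
\end{proof}

\begin{lemma}[compare {\cite[Lemma A.3]{BS07}}]\label{decay}
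If $a\not\equiv0$, then every energy solution satisfies $\|u(t)\|_{L_2}\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Testing with $u$ shows that $\|u(t)\|_{L_2}$ is nonincreasing and that $\int_\Omega(|\nabla u|^2+a|u|^{1+q})\,dx$ is integrable over $(0,\infty)$. The latter quantity therefore tends to $0$ along a sequence $t_i\to\infty$. By the Poincar\'e inequality, a subsequence of $u(t_i)$ converges in $L_2$ to a constant $u_\infty$. Then $|u_\infty|^{1+q}\int_\Omega a=0$, so $u_\infty=0$.
\end{proof}

\end{document}
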